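\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pscr}{\mathscr{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Seq}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Completely proper forcing and CH]
{Completely proper forcing and the Continuum Hypothesis:
a short proof of Moore's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Moore proved that the Continuum Hypothesis refutes the forcing axiom for
completely proper forcings. His counterexample is a completely proper tree
which has no uncountable branch and whose square is special off the diagonal.
This article gives a simpler construction of such a tree and recovers all of
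the properties in Moore's theorem. The tree consists of closed sets which are,
at each of their limit points, the limit of a prescribed system of guesses.
\end{abstract}

\maketitle

\section{Introduction}

Jensen's proof that Souslin's Hypothesis is consistent with the Continuum
Hypothesis (CH) began the study of iterated forcing which adds no reals.
The difficulty in this subject is that a real may appear at a limit stage
although no single step adds one. Work of Shelah and of Eisworth and Nyikos
gives the following sufficient condition for avoiding this.

\begin{thm} \cite{EN} \cite{Sh}
A countable support iteration of proper forcings adds no reals provided that:
\begin{itemize}
\item[(a)] each iterand is complete for a simple $2$-completeness system, and
\item[(b)] either all iterands are weakly $\alpha$-proper for all countable
$\alpha$, or all iterands stay proper after any proper forcing which adds no
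reals.
\end{itemize}
\end{thm}

The weak diamond of Devlin and Shelah \cite{DS} accounts for hypothesis (a).
Shelah asked \cite[2.18]{ShP} whether a hypothesis such as (b) is needed in
order to obtain a forcing axiom compatible with CH. The axiom at issue, CPFA,
says that any $\aleph_1$ dense subsets of a completely proper forcing are met
by a single directed set. Asper\'o, Larson, and Moore \cite{ALM} found two
$\Pi_2$-sentences over $H(\omega_2)$ which are separately but not jointly
compatible with CH, and Moore \cite{M} then answered Shelah's question by
showing that CH refutes CPFA.

We will give a new proof of Moore's theorem in the following form.
Under CH there is a nonempty family $T$ of countable closed subsets of
$\omega_1$, ordered by end extension and containing the closed initial segments
of its members, such that:
\begin{enumerate}

\item \label{ad}
if $s,t \in T$ and $\delta$ is a limit point of $s \cap t$, then
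$s \cap \delta = t \cap \delta$;

\item \label{nochain}
every chain in $T$ is countable;

\item \label{ext}
$t \cup \{\alpha\} \in T$ whenever $t \in T$ and $\sup t < \alpha < \omega_1$;

\item \label{cp}
$T$ is proper, $\aleph_1$-completely proper, and complete for a simple
$\aleph_1$-completeness system, and all of this persists to any outer model
which has the same reals and satisfies (\ref{nochain});

\item \label{borel}
for countable $X \subseteq T$, the chains in $X$ which have an upper bound in
$T$ form a Borel subset of $\Pscr(X)$.

\end{enumerate}
These are the five properties in \cite{M}, with (\ref{ad}) and (\ref{ext})
slightly strengthened. Property (\ref{ad}) implies that $T^2$ is
\emph{special off the diagonal}: the tree of pairs of distinct elements of
equal height is a countable union of antichains.

The plan of the proof is Moore's. A tree $T_E$ is attached to each club $E$,
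and it is shown to be completely proper if it has no uncountable chain. If every
$T_E$ had such a chain, there would be an $\omega^2$-sequence of clubs which
could be reconstructed from a countable piece of itself, and this leads to a
contradiction. Moore names an example of Shelah \cite[XVIII.1.1]{Sh} as the
starting point of his work.

The simplification lies in the trees and in the proof that they are completely
proper. The only earlier proof known to us is that of \cite{M}. It obtains
(\ref{ad}) from a ladder system, a coherent sequence of injections, a coding
by order types, and four mutually recursive formulas, which then have to be
controlled in several models at once. None of these appear here. Instead we
choose, for each limit $\delta$, one function $f_\delta$ which guesses a subset
of $\delta$ at each $\xi < \delta$. A member $t$ of the tree may accumulate at
$\delta$ only if the guesses made along $t$ converge to $t \cap \delta$, so
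(\ref{ad}) is just the uniqueness of limits. Different models will have
different versions of $f_\delta$. We arrange, however, that a condition has an
infinite set of extensions in any given dense set, of which each version rejects
only finitely many (Lemma \ref{key}). Complete properness follows directly.

Several further ideas are taken from \cite{M}: the index function and clause
(T2) below, the use of pairwise disjoint extensions, the oscillation argument
of Lemma \ref{special}, and the observation behind Lemma \ref{large} that
covering a club by finitely many conditions leads to a branch. Clause (D2) is
modeled on the familiar fact that a ladder system coloring can be uniformized
below any countable ordinal. In Theorem \ref{main}, Moore's appeal to
$\diamondsuit$ in $L[A]$ is replaced by a reflection argument of the kind which
Jensen used to prove diamond principles in $L$. No result of \cite{M} is
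assumed, and the construction needs only basic facts about clubs and elementary
submodels, as in \cite{K}.

\section{Background on complete properness}

The definitions in this section come from \cite{Mmin}, in the form used in
\cite{M}; see also \cite{EMM}. They are needed only for Lemma \ref{proper}.
Stronger conditions are larger.

A model $M$ is \emph{suitable} for a forcing $Q$ if it is a countable elementary
submodel of some $H(\theta)$, with $\theta$ regular, and $Q,\Pscr(Q) \in M$.
A filter $G \subseteq Q \cap M$ is \emph{$(M,Q)$-generic} if it meets each dense
subset of $Q$ which belongs to $M$. If, for all suitable $M$, each
$q \in Q \cap M$ lies in an $(M,Q)$-generic filter with an upper bound, then $Q$
is proper and adds no reals.

An \emph{arrow} $M \to N$ is an elementary embedding
$\epsilon : (M,\in) \to (N,\in)$ whose range belongs to $N$ and is countable
there. A filter $G \subseteq Q \cap M$ is \emph{prebounded} for this arrow if,
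for every further arrow $N \to P$ such that the pointwise image of $G$ belongs
to $P$, the model $P$ satisfies that this image has an upper bound in its version
of $Q$. The forcing $Q$ is \emph{$\aleph_1$-completely proper} if, given a
suitable $M$, a condition $q \in Q \cap M$, and countably many arrows
$M \to N_i$, some $(M,Q)$-generic filter containing $q$ is prebounded for all of
them. This implies the variants of complete properness which allow only two, or
finitely many, arrows.

By \cite[\S 4]{Mmin}, every $\aleph_1$-completely proper forcing is complete for
a simple $\aleph_1$-completeness system in Shelah's sense. This general fact
serves only to translate our conclusion into Shelah's terminology in (\ref{cp}).

Targets of arrows may be collapsed, so we take them to be transitive. An arrow
$\epsilon$ from a suitable or transitive model then fixes each set $x$ which
that model regards as hereditarily countable. Indeed, applying $\epsilon$ to an
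enumeration of $x$ shows that $\epsilon(x) = \{\epsilon(y) : y \in x\}$, and the
claim follows by $\in$-induction. If $M$ is suitable and $M \to N$, then
$M \cap \omega_1$ is therefore contained in the range of the arrow, and so it is
a countable ordinal of $N$.

\section{The construction}

Assume CH. Choose an injection $\ind : H(\omega_1) \to \omega_1$ such that
$\ind(x) \geq \rank(x)$ for all $x$, and call $\ind(x)$ the \emph{index} of $x$.
If $\ind(x) < \delta$, then the ordinals in the transitive closure of $x$ are
bounded below $\delta$. Let $\Hcal$ be the structure $(H(\omega_1),\in,\ind)$,
with $\ind$ treated as a binary relation.

For $x \subseteq \omega_1$, let $\lim(x)$ be the set of countable limit ordinals
$\delta$ in which $x \cap \delta$ is cofinal. A \emph{tail} of $x$ is a set
$x \setminus \alpha$ with $\alpha \in x$. For a club $E$, put
$\nxt_E(\nu) = \min (E \setminus (\nu+1))$.

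A \emph{decoder} on a countable limit ordinal $\delta$ is a function $f$ which
assigns a bounded subset of $\delta$ to each $\xi < \delta$. It \emph{reads} a
cofinal set $u \subseteq \delta$ if, for each $\alpha < \delta$, we have
$f(\xi) \cap \alpha = u \cap \alpha$ for all $\xi$ in some tail of $u$.
In this case $u$ can be recovered from any cofinal $v \subseteq u$:
\begin{equation} \label{recover}
u = \{\alpha < \delta : \alpha \in f(\xi)
\text{ for all $\xi$ in some tail of $v$}\}. \tag{$*$}
\end{equation}
Since the values of $f$ are bounded, it follows that $f$ is not constant on $v$.

Fix a club $E \subseteq \omega_1$. We will choose a decoder
$f_\delta = f^E_\delta$ on each countable limit ordinal $\delta$. The tree
$T = T_E$ consists of the countable closed $t \subseteq \omega_1$ such that, for
every $\nu \in \lim(t)$:
\begin{itemize}
\item[(T1)] $f_\nu$ reads $t \cap \nu$;
\item[(T2)] $\ind(t \cap \nu) \geq \nxt_E(\nu)$.
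\end{itemize}
Clearly $T$ contains $\emptyset$ and the closed initial segments of its members.
The choice of the decoders uses the following terms.
\begin{itemize}

\item A \emph{block} is a subset of a member of $T$.

\item A countable $Y \subseteq \omega_1$ is \emph{thin} if $Y \cap \alpha$ is a
finite union of blocks for every $\alpha < \sup Y$. Blocks are thin, as are
subsets of thin sets.

\item A \emph{strand at $\nu$} is a thin cofinal subset of the limit ordinal
$\nu$ on which $f_\nu$ is constant.

\item A countable family $X$ of blocks is \emph{large} if no finite union of
thin sets meets every member of $X$.

\end{itemize}
By recursion, let $f_\delta$ be the decoder on $\delta$ of least index such that:
\begin{itemize}

\item[(D1)] if $X$ is large, $b$ is a countable subset of $\omega_1$, and the
pair $(X,b)$ has index less than $\delta$, then $f_\delta$ has constant value
$b$ on some member of $X$;

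\item[(D2)] if $L$ is a strand at some $\nu$ and $\ind(L) < \delta$, then
$f_\delta$ agrees with $f_\nu$ on a tail of $L$.

\end{itemize}

\begin{lem} \label{exists}
The recursion is well defined. There is a single formula which, for every club
$E$ and every $\delta \in \lim(E)$, defines $f^E_\delta$ in $\Hcal$ from
$E \cap \delta$.
\end{lem}

\begin{proof}
Suppose that $f_\nu$ has been chosen for all limit $\nu < \delta$. This
determines $T \cap \Pscr(\delta)$. For $\beta < \delta$, a subset of $\beta$ is a
block exactly when it is contained in a member of $T \cap \Pscr(\beta+1)$, and
the largeness of a family of subsets of $\beta$ can be tested using only thin
subsets of $\beta$. So (D1) and (D2) form a countable list of demands which is
already determined at this stage.

We meet these demands one at a time, in at most $\omega$ steps, by extending a
partial function $p$, initially empty. At each step $p$ will be a finite union
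of \emph{pieces}, each of which is either a constant function on a block or the
restriction of some $f_\mu$ to a strand at $\mu < \delta$.

Consider a demand $(X,b)$ of type (D1). The domain of $p$ is a finite union of
thin sets, so it misses some $x \in X$. Extend $p$ by giving it the value $b$ on
$x$.

Consider a demand of type (D2), given by a strand $L$ at $\nu$. No $t \in T$
meets $L$ cofinally in $\nu$, for then $f_\nu$ would read $t \cap \nu$ and be
constant on a cofinal subset of it. Thus every block misses a tail of $L$. So
does every strand at an ordinal $\mu \ne \nu$: this is trivial if $\mu < \nu$,
while if $\mu > \nu$ its part below $\nu$ is a finite union of blocks. The
remaining pieces of $p$ are restrictions of $f_\nu$. Hence there is a tail $L'$
of $L$ such that $p \cup (f_\nu \restriction L')$ is a function, and we take
this as the extension.

At the end, give the value $\emptyset$ to all points of $\delta$ not yet in the
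domain. The result is a decoder satisfying (D1) and (D2).

For the second assertion, note that the recursion up to and including stage
$\delta$ is an element of $H(\omega_1)$ and that its clauses quantify only over
$H(\omega_1)$. It refers to $E$ only through $\nxt_E \restriction \delta$, which
can be computed from $E \cap \delta$ when $\delta \in \lim(E)$.
\end{proof}

\begin{lem} \label{easy}
$T$ satisfies (\ref{ad}), (\ref{ext}), and (\ref{borel}).
\end{lem}

\begin{proof}
For (\ref{ad}), apply (\ref{recover}) to both $s \cap \delta$ and
$t \cap \delta$, with $v = s \cap t \cap \delta$. Property (\ref{ext}) holds
because adding one point creates no limit points.

For (\ref{borel}), the chains form a closed subset of $\Pscr(X)$. Those which
are empty or have a greatest element form a Borel set, and they are bounded. The
union $u$ of any other chain is a cofinal subset of a limit ordinal
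$\delta \leq \sup \bigcup X$. Such a chain is bounded exactly when
$u \cup \{\delta\} \in T$, that is, when $f_\delta$ reads $u$ and $u$ is not one
of the countably many sets of index less than $\nxt_E(\delta)$. There are
countably many possible $\delta$, and for each of them all quantifiers in this
condition range over fixed countable sets. The condition is therefore Borel.
\end{proof}

The next lemma is not needed for the failure of CPFA.

\begin{lem} \label{special}
$T^2$ is special off the diagonal.
\end{lem}

\begin{proof}
By symmetry, we need only consider the pairs $(s,t)$ of distinct elements of
equal height with $\max s \leq \max t$. Put
$\Delta = \min (s \mathbin{\triangle} t)$. As $s$ and $t$ are incomparable,
$\Delta \leq \max s$. The set
\[
O(s,t) = \{\min (t \setminus \alpha) : \alpha \in s \setminus \Delta\}
\]
has a greatest element $\beta$, and $\beta \geq \max s$. Its limit points lie in
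$(s \cap t) \setminus \Delta$, which is finite by (\ref{ad}), so its order type
is less than $\omega^2$. Fix arbitrary injections $e_\gamma : \gamma+1 \to \omega$
for $\gamma < \omega_1$, and give $(s,t)$ the color
\[
(\otp O(s,t),\ e_\beta(\max s)) \in \omega^2 \times \omega.
\]
If $(s',t')$ is another such pair with $s < s'$ and $t < t'$, then $O(s,t)$ is
an initial segment of $O(s',t')$. If the order types agree, then the two pairs
have the same $\beta$, and $e_\beta(\max s) \ne e_\beta(\max s')$. Thus each
color class is an antichain.
\end{proof}

\begin{lem} \label{large}
Assume that $T$ has no uncountable chain. Let $\beta < \omega_1$ and let
$x_\alpha$ $(\beta \leq \alpha < \omega_1)$ be blocks with
$\min x_\alpha = \alpha$. Then $\{x_\alpha : \beta \leq \alpha < \mu\}$ is large
for some $\mu < \omega_1$.
\end{lem}

\begin{proof}
Let $C$ be the club of limit ordinals $\gamma > \beta$ such that
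$x_\alpha \subseteq \gamma$ whenever $\beta \leq \alpha < \gamma$. Let $S$ be
the set of $\nu \in \lim(C)$ for which some $s_\nu \in T$ contains a tail of
$C \cap \nu$. If $S$ were stationary, then by pressing down these tails would
have the same least element for uncountably many $\nu$. By (\ref{ad}), the
corresponding sets $s_\nu \cap (\nu+1)$ would form an uncountable chain. So there
is a club $C' \subseteq \lim(C)$ disjoint from $S$. Take
$\mu \in \lim(\lim(C'))$.

Suppose that a finite union $Y$ of thin sets meets $x_\alpha$ whenever
$\beta \leq \alpha < \mu$. Then $C \cap \mu \subseteq \lim(Y)$. Choose
$\lambda \in \lim(C') \cap \mu$ which is not the supremum of any of these
finitely many thin sets. By thinness, there are $\zeta < \lambda$ and finitely
many $t_j \in T$ which cover $Y \cap I$, where $I$ is the interval
$(\zeta,\lambda)$. Being closed, they cover $C \cap I$. By (\ref{ad}), after
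increasing $\zeta$ and discarding repetitions, we may assume that the sets
$t_j \cap I$ are pairwise disjoint.

Now take $\nu \in C' \cap I$. It belongs to exactly one $t_j$. The others are
closed and omit $\nu$, so they miss a tail of $\nu$. Hence $t_j$ contains a tail
of $C \cap \nu$, contrary to $\nu \notin S$.
\end{proof}

\begin{lem} \label{key}
Assume that $T$ has no uncountable chain. Let $t \in T$ and let $D \subseteq T$
be dense. There are a countably infinite antichain $A \subseteq D$ of extensions
of $t$ and a $\gamma < \omega_1$ with the following property: for every limit
$\delta$ with $\gamma < \delta < \omega_1$, the function $f_\delta$ has constant
value $t$ on $s \setminus t$ for all but finitely many $s \in A$.
\end{lem}

\begin{proof}
For each countable $\alpha > \sup t$, choose $s_\alpha \in D$ extending
$t \cup \{\alpha\}$ and put $x_\alpha = s_\alpha \setminus t$. The $s_\alpha$
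are pairwise incomparable and $\min x_\alpha = \alpha$. For each countable
$\beta > \sup t$, Lemma \ref{large} gives a large family
$X_\beta \subseteq \{x_\alpha : \alpha \geq \beta\}$. Choose a countable limit
$\nu > \sup t$ such that $(X_\beta,t)$ has index less than $\nu$ whenever
$\sup t < \beta < \nu$.

By (D1), there are $\alpha_0 < \alpha_1 < \cdots$ with supremum $\nu$ such that
each $x_{\alpha_k}$ is a subset of $\nu$ on which $f_\nu$ has constant value $t$.
Each bounded subset of $\nu$ meets only finitely many of these blocks, so
$L = \bigcup_k x_{\alpha_k}$ is a strand at $\nu$, and each tail of $L$ contains
all but finitely many of them. By (D2), $A = \{s_{\alpha_k} : k < \omega\}$ and
$\gamma = \ind(L)$ are as required.
\end{proof}

\begin{lem} \label{proper}
If $T$ has no uncountable chain, then $T$ satisfies (\ref{cp}).
\end{lem}

\begin{proof}
Let $M \prec H(\theta)$ be suitable for $T$, let $t_0 \in T \cap M$, and let
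$M \to N_i$ $(i < \omega)$ be arrows. Adding one arrow to the list, we may assume
that $M \to N_0$ is the inclusion into $H(\theta)$. By elementarity, $M$ contains
an index function and a club which give rise to $T$. The preceding lemmas apply
to any such pair, so we may assume that $\ind$, $E$, and the sequence of decoders
belong to $M$.

Put $\delta = M \cap \omega_1$, a countable limit ordinal in each $N_i$. Let
$g_i$ and $F_i$ be the objects
\[
f_\delta \qquad \text{and} \qquad \{x : \ind(x) < \nxt_E(\delta)\}
\]
as computed in $N_i$ from the images of $\ind$ and $E$. Both are hereditarily
countable in $N_i$. List $\bigcup_i F_i$ as $u_n$ $(n < \omega)$, and list the
dense subsets of $T$ in $M$ as $D_n$ $(n < \omega)$. We choose
$t_0 < t_1 < \cdots$ in $T \cap M$ so that:
\begin{itemize}
\item $t_{n+1} \in D_n$;
\item $g_i$ has constant value $t_n$ on $t_{n+1} \setminus t_n$ for each
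$i \leq n$;
\item $t_{n+1}$ is not an initial segment of $u_n$.
\end{itemize}
Given $t_n$, take $A$ and $\gamma$ in $M$ which satisfy Lemma \ref{key} for
$t_n$ and $D_n$. Then $A \subseteq M$ and $\gamma < \delta$. Each arrow is
elementary and fixes $t_n$, $A$, and $\gamma$. Therefore each $g_i$ has constant
value $t_n$ on $s \setminus t_n$ for all but finitely many $s \in A$. Also, at
most one member of the antichain $A$ is an initial segment of $u_n$. So all but
finitely many members of $A$ will serve as $t_{n+1}$.

Let $G$ be the filter generated by the $t_n$, which is $(M,T)$-generic, and let
$u = \bigcup G$. By (\ref{ext}) and genericity, $u$ is cofinal in $\delta$. The
second requirement shows that each $g_i$ reads $u$, and the third that $u$
belongs to no $F_i$. For $i = 0$ this says that $u \cup \{\delta\}$ satisfies
(T1) and (T2) at $\delta$. At smaller limit points it inherits them from the
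$t_n$. Thus $u \cup \{\delta\}$ is an upper bound for $G$ in $T$, and $T$ is
proper.

Now consider any arrow $N_i \to P$. It fixes $\delta$, $g_i$, and $F_i$, and the
composite embedding fixes $G$ pointwise. If $G \in P$, then $u \in P$, and the
statements that $g_i$ reads $u$ and $u \notin F_i$ are absolute to $P$. As
before, $u \cup \{\delta\}$ is an upper bound for $G$ in $P$'s version of $T$.
So $G$ is prebounded for every $M \to N_i$. This proves that $T$ is
$\aleph_1$-completely proper, and hence complete for a simple
$\aleph_1$-completeness system.

Finally, an outer model with the same reals has the same $\omega_1$ and the same
$H(\omega_1)$, so it constructs the same tree from $\ind$ and $E$. If $T$ has no
uncountable chain there, then the argument just given applies in that model.
\end{proof}

\begin{thm}[Moore] \label{main}
Under CH, there is a club $E$ such that $T_E$ satisfies
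(\ref{ad})--(\ref{borel}) and its square is special off the diagonal.
Consequently CH and CPFA are incompatible.
\end{thm}

\begin{proof}
By Lemmas \ref{easy}, \ref{special}, and \ref{proper}, it suffices to find an $E$
for which $T_E$ has no uncountable chain. CPFA then fails, since a directed set
meeting each of the dense sets $\{t \in T_E : \sup t > \alpha\}$,
$\alpha < \omega_1$, would be such a chain. Suppose instead that every $T_E$ has
an uncountable chain. The union of such a chain is a club which satisfies (T1)
and (T2) at all of its limit points; call it a \emph{branch} of $T_E$.

In what follows, definitions may use parameters. For $\nu < \omega_1$, let
$\Hcal_\nu$ be the countable substructure of $\Hcal$ formed by the sets of index
less than $\nu$. Let $E_0$ be the club of limit ordinals $\gamma$ such that, for
all $\nu < \gamma$, every subset of $\nu$ definable in $\Hcal_\nu$ has index less
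than $\gamma$. Since satisfaction for countable structures is definable in
$\Hcal$, so is $E_0$. Recursively let $B_\xi$ be a branch of $T_{E_\xi}$ for
$\xi < \omega^2$, where for $0 < \xi \leq \omega^2$
\[
E_\xi = E_0 \cap \bigcap_{\eta < \xi}
\{\gamma \in \lim(B_\eta) :
\ind(B_\eta \cap \alpha) < \gamma \text{ for all } \alpha < \gamma\}.
\]
The $E_\xi$ form a decreasing sequence of clubs, with intersections at limit
stages.

\emph{The set $B_0$ is not definable in $\Hcal$.}
Otherwise, choose $\nu \in \lim(B_0)$ such that $\Hcal_\nu$ is an elementary
substructure of $\Hcal$, contains the parameters, and has $\nu$ as its set of
ordinals. Then $B_0 \cap \nu$ is definable in $\Hcal_\nu$. So its index is less
than $\nxt_{E_0}(\nu)$, contrary to (T2).

We reach a contradiction by defining $B_0$ in $\Hcal$. Put
\[
z_\delta = \Seq{B_\xi \cap \delta : \xi < \omega^2} \in H(\omega_1).
\]
Let $\delta < \delta'$ be consecutive elements of $E_{\omega^2}$. We show how to
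compute $\delta'$ and $z_{\delta'}$ from $z_\delta$.

For $\xi \leq \omega^2$ let $\gamma_\xi = \nxt_{E_\xi}(\delta)$, so that
$\delta' = \gamma_{\omega^2}$. For $\xi < \omega^2$ we have
$\delta \in \lim(B_\xi)$, so (T2) and the definition of $E_{\xi+1}$ give
\[
\gamma_\xi \leq \ind(B_\xi \cap \delta) < \gamma_{\xi+1}.
\]
If $\lambda \leq \omega^2$ is a limit, then $\sup_{\xi < \lambda} \gamma_\xi$ is
at most $\gamma_\lambda$ and belongs to
$\bigcap_{\xi < \lambda} E_\xi = E_\lambda$. Therefore
\[
\gamma_\lambda = \sup_{\xi < \lambda} \gamma_\xi
= \sup_{\xi < \lambda} \ind(B_\xi \cap \delta).
\]
Thus $z_\delta$ yields $\delta'$, together with the sequence
$\gamma_{\omega \cdot k}$ $(0 < k < \omega)$, which increases strictly to
$\delta'$. For each $\xi < \omega^2$, all but finitely many terms of this
sequence lie in both $E_\xi$ and $B_\xi$.

We now recover $B_\xi \cap \delta'$ by recursion on $\xi$. From $E_0$ and the
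sets $B_\eta \cap \delta'$ $(\eta < \xi)$ we obtain $E_\xi \cap \delta'$, by the
definition of $E_\xi$. As $\delta' \in \lim(E_\xi)$, Lemma \ref{exists} then
gives $f = f^{E_\xi}_{\delta'}$. This decoder reads $B_\xi \cap \delta'$, so by
(\ref{recover})
\[
B_\xi \cap \delta' = \{\alpha < \delta' : \alpha \in f(\gamma_{\omega \cdot k})
\text{ for all but finitely many } k\}.
\]

This procedure is the same for every $\delta$ and is definable in $\Hcal$. At a
limit point $\delta$ of $E_{\omega^2}$, the sequence $z_\delta$ is the
coordinatewise union of the $z_\nu$ with $\nu \in E_{\omega^2} \cap \delta$.
Hence $\Seq{z_\delta : \delta \in E_{\omega^2}}$ is generated from its first term
by a recursion definable in $\Hcal$. All proper initial segments of this
recursion belong to $H(\omega_1)$, so the whole sequence is definable in $\Hcal$
with its first term as a parameter. Then so is $B_0$, which is the desired
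contradiction.
\end{proof}

As in \cite{M}, the counterexample is canonical once $\ind$ is fixed. By
(\ref{ad}), each $T_E$ has at most one branch, so the recursion defining the
$E_\xi$ and $B_\xi$ involves no choices. The proof shows that it halts at some
$\xi < \omega^2$, and $T_{E_\xi}$ is then the required tree.

\end{document}
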